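\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Lattice Points]{A short proof of Guo's theorem on lattice points in rotated convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\B$ be a compact convex planar domain with smooth boundary. We show that for almost every rotation of $\B$ the lattice point remainder is $O(t^{2/3-1/123}\log^{b}t)$ for all $b>1$. This contains Guo's bound $O(t^{2/3-1/3831})$ for domains of finite type. The only exponential sum estimate needed is van der Corput's fifth derivative test in one variable.
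\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\B\subset\R^2$ is a compact convex domain with $C^\infty$ boundary and with the origin in its interior, and $\B_\theta$ is its image under the rotation through the angle $\theta$. We are concerned with the size, for large $t$, of the remainder
\begin{equation*}
P_{\B}(t)=\#(t\B\cap\Z^2)-\operatorname{area}(\B)t^2 .
\end{equation*}

When the curvature of $\partial\B$ is positive, the classical exponent $2/3$ can be lowered. For instance, Trifonov obtained $27/41+\varepsilon$ (see the survey \cite[\S3.1]{survey}), and Huxley~\cite{huxley} obtained $131/208+\varepsilon$.

Flat points change the picture. Suppose that $\partial\B$ is of finite type $\omega\geqslant3$, so that the curvature has zeros, the highest of order $\omega-2$. Then $P_\B(t)$ can be as large as $t^{1-1/\omega}$ (Randol~\cite{randol}). Nevertheless, Colin de Verdi\`ere~\cite{colin} proved that $P_{\B_\theta}(t)=O_\theta(t^{2/3})$ for almost every $\theta$. Up to a logarithm this holds for every convex domain, by work of Brandolini, Colzani, Iosevich, Podkorytov, and Travaglini~\cite{bcipt}. M\"uller and Nowak~\cite{mn1,mn2} went below $2/3$ for almost every $\theta$, by an amount which tends to zero as $\omega$ grows.

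Guo~\cite{guo1} was the first to obtain a saving independent of $\omega$. His Theorem 1.1 states that $P_{\B_\theta}(t)=O_\theta(t^{2/3-\zeta})$ for almost every $\theta$, with $\zeta=1/3831$, whenever $\partial \B$ is of finite type. His Theorem 1.2 states more precisely that, for $b>1$,
\begin{equation}\label{guo}
\sup_{t\geqslant2}\frac{|P_{\B_\theta}(t)|}{t^{2/3-\zeta-\sigma(\omega)}\log^bt}\in L^1(S^1),
\qquad \sigma(\omega)=\frac{832}{1277(1277\omega-2496)}.
\end{equation}
In \cite{guo2} he refined the same method, removing the finite type hypothesis and reaching the saving $1/2859$. The recent survey \cite{schlie} lists no other results of this kind.

Our purpose is to give a much simpler proof of Guo's theorems. It also yields a better exponent, namely $27/41=2/3-1/123$, and it needs no assumption on the curvature.

\begin{theorem}\label{ae}
Let $b>1$. For almost every $\theta$ we have
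\begin{equation*}
P_{\B_\theta}(t)=O_\theta(t^{27/41}\log^bt)\qquad(t\geqslant2).
\end{equation*}
\end{theorem}

Since an integrable function is finite almost everywhere, this is a consequence of the following maximal estimate.

\begin{theorem}\label{maximal}
For every $b>1$,
\begin{equation*}
\sup_{t\geqslant2}\frac{|P_{\B_\theta}(t)|}{t^{27/41}\log^bt}\in L^1(S^1).
\end{equation*}
\end{theorem}

If $\omega\geqslant3$ then $\zeta+\sigma(\omega)\leqslant1/1335$, so Theorem \ref{maximal} implies \eqref{guo}. One may also read \eqref{guo} with $\omega=2$, that is, for positive curvature, when its exponent is $19/29$. That case is already covered by Huxley's theorem. We nevertheless prove it directly in Appendix \ref{positive}, which is not used in the rest of the paper.

The proof rests on three observations.
\begin{enumerate}
\item Wherever the curvature is positive, the support function has a large fifth derivative in one of the six fixed directions $(1,0),\ldots,(1,5)$. A one-dimensional estimate therefore suffices. This replaces the determinant bounds, the curvature-dependent sublattices and the two-dimensional stationary phase of \cite{guo1,guo2}.
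\item The curvature $\kappa$ is nonnegative, so $|\kappa'|\lesssim\kappa^{1/2}$ by Glaeser's inequality~\cite{glaeser}. This lets us make every estimate linear in the radius of curvature.
\item The integral of the radius of curvature over all normal directions is at most the perimeter. Averaging in $\theta$ is then immediate, and requires neither finite type nor a maximal estimate for the Fourier transform.
\end{enumerate}

The outline of the argument is taken from \cite{guo1}: one smooths, applies Poisson summation, expands the Fourier transform with an explicit dependence on the curvature, and estimates trivially where the curvature is small. Guo traces his approach to Iosevich, Sawyer, and Seeger~\cite{iss} and to M\"uller~\cite{muller}. Van der Corput's method was applied to such sums by Kr\"atzel and Nowak~\cite{kn}. The idea of finding a nonzero derivative of the support function by differentiating radially comes from \cite[Lemma 3]{muller}. The change of variables behind (3) is used in \cite[\S2]{guo2} to measure the set of normals with small curvature.

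\medskip
{\it Notations:} We write $e(x)=\exp(2\pi ix)$, $\widehat f(\xi)=\int f(x)e(-\langle x,\xi\rangle)\,dx$, and $\Z^2_*=\Z^2\setminus\{0\}$. The letter $k$ always denotes a point of $\Z^2$. The vector $u^\perp$ is $u$ rotated through $\pi/2$, and $\partial_v=\langle v,\nabla\rangle$. The symmetric $j$-linear form of the $j$th derivatives of $f$ is $D^jf$, and $\|D^jf\|$ is its norm. Both $f\lesssim g$ and $f=O(g)$ mean $|f|\leqslant Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Constants may depend on $\B$ and on the order of a derivative, but \emph{they do not change when $\B$ is rotated}.

\medskip
{\it Structure of the paper:} The curvature is studied in \S\ref{geometry} and the support function in \S\ref{support}. In \S\ref{fourier} we expand the Fourier transform of the indicator function $\chi_\B$, and in \S\ref{sums} we bound the resulting exponential sums. Theorem \ref{maximal} is proved in \S\ref{main}. The two textbook estimates that we quote are stated in Appendix \ref{standard}. Appendix \ref{positive} treats $\omega=2$.

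\section{Some Facts about the Curvature}\label{geometry}

Parametrize $\partial\B$ counterclockwise by arc length $s$. Let $\alpha(s)$ be the polar angle of the exterior normal. The curvature $\kappa=\alpha'$ is a smooth, periodic, nonnegative function. For all real $h$ we have
\begin{equation*}
0\leqslant\kappa(s+h)\leqslant\kappa(s)+\kappa'(s)h+Ch^2,
\end{equation*}
which gives Glaeser's inequality $(\kappa')^2\leqslant4C\kappa$. The higher derivatives of $\kappa$ are bounded. Hence, wherever $\kappa>0$,
\begin{equation}\label{glaeser}
|\kappa^{(j)}|\lesssim\kappa^{1-j/2}\qquad(j\geqslant0).
\end{equation}

For $\xi\neq0$ let $K_\xi$ be the curvature at a boundary point whose exterior normal has the direction of $\xi$. If there are several such points, they form a segment and $K_\xi=0$. Let $\rho(\xi)=1/K_\xi\in(0,\infty]$ be the radius of curvature, and note that $\rho\gtrsim1$. The corresponding function for $\B_\theta$ is denoted by $\rho_\theta$.

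\begin{lemma}\label{curvature}
For all nonzero $\xi$ and $\eta$,
\begin{gather}
\int_0^{2\pi}\rho_\theta(\xi)\,d\theta\leqslant\operatorname{length}(\partial\B),\label{mean}\\
|K_\eta^{3/2}-K_\xi^{3/2}|\lesssim|\eta-\xi|/|\xi|.\label{lipschitz}
\end{gather}
On the open set where it is finite, $\rho$ is smooth and
\begin{equation}\label{drho}
\|D^j\rho(\xi)\|\lesssim|\xi|^{-j}\rho(\xi)^{1+3j/2}\qquad(j\geqslant0).
\end{equation}
\end{lemma}

\begin{proof}
Since $d\alpha=\kappa\,ds$, the normals at points with $\kappa=0$ form a null set, and the integral in \eqref{mean} is the length of the part of $\partial\B$ where $\kappa>0$.

By Glaeser's inequality, $|(\kappa^{3/2})'|\lesssim\kappa=\alpha'$. Integrating along $\partial\B$, we bound the left side of \eqref{lipschitz} by a multiple of the angle between $\xi$ and $\eta$. This proves \eqref{lipschitz}.

Where $\kappa>0$ we may use $\alpha$ as a parameter. By induction, $(d/d\alpha)^j\rho=(\kappa^{-1}d/ds)^j\kappa^{-1}$ is a linear combination of terms
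\begin{equation*}
\kappa^{-1-j-m}\kappa^{(i_1)}\cdots\kappa^{(i_m)},\qquad i_1+\dots+i_m=j.
\end{equation*}
Each of them is $O(\kappa^{-1-3j/2})$ by \eqref{glaeser}. As $\rho$ is homogeneous of degree zero and $\rho\gtrsim1$, \eqref{drho} follows.
\end{proof}

\section{Nonvanishing Fifth Derivatives}\label{support}

Let $H(\xi)=\max_{y\in\B}\langle\xi,y\rangle$ be the support function of $\B$, and let $H_\theta$ be that of $\B_\theta$.

\begin{lemma}\label{direction}
Suppose that $K_\xi>0$. Then $H$ is smooth near $\xi$, and
\begin{equation}\label{upper}
\|D^jH(\xi)\|\lesssim|\xi|^{1-j}\rho(\xi)^{3j/2-2}\qquad(j\geqslant2).
\end{equation}
Moreover, at least one of the vectors $v=(1,0),(1,1),\ldots,(1,5)$ satisfies
\begin{equation}\label{lower}
|\partial_v^5H(\xi)|\gtrsim|\xi|^{-4}\rho(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\xi/|\xi|$, and let $p(\xi)$ be the boundary point with exterior normal $u$. It depends smoothly on the polar angle $\alpha$ of $\xi$, and $dp/d\alpha=\rho u^\perp$. Differentiating $H(\xi)=\langle\xi,p(\xi)\rangle$, we get $\nabla H=p$ and then
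\begin{equation}\label{hessian}
\nabla^2H(\xi)=|\xi|^{-1}\rho(\xi)\,u^\perp\otimes u^\perp.
\end{equation}
Now \eqref{upper} follows from \eqref{drho} and the Leibniz rule.

Along the ray through $\xi$, only the factor $|\xi|^{-1}$ in \eqref{hessian} varies. Hence
\begin{equation}\label{radial}
\partial_u^3\nabla^2H(\xi)=-6|\xi|^{-4}\rho(\xi)\,u^\perp\otimes u^\perp,
\end{equation}
and so $\|D^5H(\xi)\|\geqslant6|\xi|^{-4}\rho(\xi)$. A symmetric $5$-linear form $F$ on $\R^2$ is determined by the binary quintic $F(v,\ldots,v)$, and this quintic is determined by its values at our six vectors. The largest modulus of these six values is therefore a norm on the space of such forms. All norms on that space are equivalent, which proves \eqref{lower}.
\end{proof}

\section{The Fourier Transform of the Indicator Function}\label{fourier}

The error term in the next formula decays more slowly than the usual one, but it is linear in $\rho$. The proof rescales the boundary as in \cite[\S4]{guo1}. Thanks to \eqref{glaeser}, we can do so on an arc of length about $K_\xi^{1/2}$ instead of $K_\xi$.

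\begin{lemma}\label{asymptotic}
If $K_\xi>0$ and $K_{-\xi}>0$, then
\begin{equation*}
\begin{split}
\widehat\chi_\B(\xi)&=\frac{1}{2\pi|\xi|^{3/2}}\Big(\rho(\xi)^{1/2}e\big(\tfrac38-H(\xi)\big)+\rho(-\xi)^{1/2}e\big(H(-\xi)-\tfrac38\big)\Big)\\
&\quad+O\big(|\xi|^{-5/3}(\rho(\xi)+\rho(-\xi))\big).
\end{split}
\end{equation*}
\end{lemma}

\begin{proof}
Write $\xi=ru$ with $r=|\xi|$, and
\begin{equation*}
\B=\{yu^\perp+zu:\ y\in J,\ \ g_-(y)-H(-u)\leqslant z\leqslant H(u)-g_+(y)\}.
\end{equation*}
Here $J$ is an interval, and $g_\pm$ are convex functions with minimum $0$, smooth in the interior of $J$. Integration in $z$ gives
\begin{equation*}
\widehat\chi_\B(\xi)=\frac{i}{2\pi r}\Big(e(-H(\xi))I_+-e(H(-\xi))\overline{I_-}\Big),\qquad I_\pm=\int_Je(rg_\pm(y))\,dy.
\end{equation*}
Fix a sign, and put $g=g_\pm$, $K=K_{\pm\xi}$ and $E=r^{-1}K^{-3/2}$. We have to show that
\begin{equation}\label{goal}
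I_\pm=e(\tfrac18)(rK)^{-1/2}+O(E^{2/3}).
\end{equation}
For $E\geqslant1$ this is trivial, because $I_\pm=O(1)$ and $(rK)^{-1/2}=K^{1/4}E^{1/2}$. So it is enough to prove \eqref{goal} with the error $O(E)$.

Translate $y$ so that $g(0)=g'(0)=0$. Then $g''(0)=K$, and $|g'''(0)|=|\kappa'|\lesssim K^{1/2}$ by \eqref{glaeser}. By compactness, there is an interval about $0$, independent of $u$, on which each derivative of $g$ is bounded uniformly in $u$. Set
\begin{equation*}
G(x)=K^{-2}g(K^{1/2}x),\qquad\Lambda=rK^2,
\end{equation*}
so that $I_\pm=K^{1/2}\int e(\Lambda G(x))\,dx$. We have $G(0)=G'(0)=0$, $G''(0)=1$ and $G'''(0)=O(1)$. For $j\geqslant4$ we have $G^{(j)}=O(K^{j/2-2})=O(1)$ on a fixed interval about $0$. Thus there is a constant $c>0$ such that, on $[-c,c]$, each derivative of $G$ is $O(1)$ and $G''\geqslant1/2$.

For $|x|\geqslant c$, convexity shows that $G'$ is monotonic and $|G'|\geqslant c/2$. By Lemma \ref{first}, this range contributes $O(\Lambda^{-1})$ to $\int e(\Lambda G)$.

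On $[-c,c]$ substitute $w=x(2G(x)/x^2)^{1/2}$. This is a smooth change of variables with bounded derivatives in both directions, and $dx=(1+w\beta(w))\,dw$ with $\beta,\beta'=O(1)$. Hence, for some $c_1,c_2\asymp1$,
\begin{equation*}
\int_{-c}^ce(\Lambda G(x))\,dx=\int_{-c_1}^{c_2}e(\Lambda w^2/2)(1+w\beta(w))\,dw=e(\tfrac18)\Lambda^{-1/2}+O(\Lambda^{-1}).
\end{equation*}
In the last step we used the Fresnel integral, Lemma \ref{first} for its tails, and an integration by parts for the term containing $\beta$. Finally, $K^{1/2}\Lambda^{-1/2}=(rK)^{-1/2}$ and $K^{1/2}\Lambda^{-1}=E$.
\end{proof}

\section{Exponential Sums over Dyadic Shells}\label{sums}

Let $\A_M=[-2M,2M)^2\setminus[-M,M)^2$. On this set $M\leqslant|\xi|\leqslant3M$. Whenever $M/N$ is an integer, $\A_M$ is a disjoint union of half-open squares of side $N$. If $N\geqslant1$, each of these squares contains $\asymp N^2$ lattice points.

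\begin{proposition}\label{expsum}
There is a constant $C_0\geqslant1$ with the following property. Let $0<\delta\leqslant1$, $M\geqslant2C_0\delta^{-6}$, $\tau>0$ and $\lambda=\tau M^{-4}$. Let $\psi$ be smooth with $|\psi|+M|\nabla\psi|\leqslant1$ on $\A_M$. If $\rho(k)<\infty$ for all $k\in\A_M$, then
\begin{equation*}
\sum_{k\in\A_M}\psi(k)\rho(k)^{1/2}e(\tau H(k))\lesssim\big(\delta^{1/2}+\lambda^{1/30}+(\delta^6M)^{-1/8}\lambda^{-1/30}\big)\sum_{k\in\A_M}\rho(k).
\end{equation*}
\end{proposition}

\begin{proof}
Cut $\A_M$ into squares of side $N=M/\lceil C_0\delta^{-6}\rceil$. Then $N\geqslant1$ and $N\asymp\delta^6M$. It suffices to prove the inequality with one of these squares, $Q$, in place of $\A_M$.

If $\rho>1/\delta$ throughout $Q$, then $\rho^{1/2}\leqslant\delta^{1/2}\rho$ there, and we are done.

Otherwise choose $\xi\in Q$ with $R:=\rho(\xi)\leqslant1/\delta$. Since $N/M\leqslant\delta^6/C_0\leqslant K_\xi^{3/2}/C_0$, \eqref{lipschitz} shows that $R/2\leqslant\rho\leqslant2R$ on $Q$ if $C_0$ is large. Take $v=(1,j)$ as in \eqref{lower}, and put $\mu=\tau|\partial_v^5H(\xi)|$. By Lemma \ref{direction},
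\begin{equation*}
\lambda R\lesssim\mu\lesssim\lambda R^{11/2}.
\end{equation*}
The bound \eqref{upper} for the sixth derivatives shows that the oscillation of $\tau\partial_v^5H$ on $Q$ is
\begin{equation*}
\lesssim\lambda R^7N/M\leqslant\lambda R/C_0 .
\end{equation*}
For large $C_0$ we therefore have $\mu/2\leqslant\tau|\partial_v^5H|\leqslant2\mu$ on $Q$.

The progressions $\{(0,m)+nv:n\in\Z\}$, $m\in\Z$, partition $\Z^2$. Only $O(N)$ of them meet $Q$, and each does so for $n$ in an interval of length at most $N$. Applying Lemma \ref{fifth} to each of them, we obtain
\begin{equation*}
\begin{split}
\sum_{k\in Q}e(\tau H(k))&\lesssim N^2\big(\mu^{1/30}+N^{-1/8}\mu^{-1/30}\big)\\
&\lesssim N^2R^{1/2}\big(\lambda^{1/30}+N^{-1/8}\lambda^{-1/30}\big),
\end{split}
\end{equation*}
because $R\gtrsim1$ and $11/60<1/2$.

It remains to insert the amplitude $a=\psi\rho^{1/2}$. We have $|a(\xi)|\leqslant R^{1/2}$. By \eqref{drho}, $|\nabla a|\lesssim R^2/M$ on $Q$, so
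\begin{equation*}
|a(k)-a(\xi)|\lesssim\delta^6R^2\leqslant\delta^{1/2}R\qquad(k\in Q).
\end{equation*}
Consequently
\begin{equation*}
\sum_{k\in Q}a(k)e(\tau H(k))\lesssim\big(\delta^{1/2}+\lambda^{1/30}+N^{-1/8}\lambda^{-1/30}\big)N^2R.
\end{equation*}
As $N^2R\asymp\sum_{k\in Q}\rho(k)$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{maximal}}\label{main}

We begin with the usual smoothing argument. Fix a radial function $\varphi\in C_0^\infty(\R^2)$ with $\varphi\geqslant0$ and $\int\varphi=1$, supported in a disc about the origin which lies in $\B$. By \eqref{mean}, almost every $\theta$ satisfies $\rho_\theta(k)<\infty$ for all $k\in\Z^2_*$, and we consider only such $\theta$.

Let $T\geqslant1$ and $0<\varepsilon\leqslant1/2$. Let $M$ run through $\frac12,1,2,4,\ldots$, so that each $k\in\Z^2_*$ lies in exactly one $\A_M$. Put $W(\xi)=|\xi|^{-3/2}\widehat\varphi(\varepsilon\xi)$ and
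\begin{equation*}
S_M(\theta)=\sup_{T/2\leqslant\tau\leqslant3T}\Big|\sum_{k\in\A_M}W(k)\rho_\theta(k)^{1/2}e(\tau H_\theta(k))\Big|.
\end{equation*}
Since $\widehat\varphi$ is a Schwartz function,
\begin{equation}\label{weight}
|W|+M|\nabla W|\lesssim M^{-3/2}(1+\varepsilon M)^{-2}\qquad\textrm{on }\A_M.
\end{equation}

\begin{lemma}\label{smoothing}
We have
\begin{equation*}
\sup_{T\leqslant t<2T}|P_{\B_\theta}(t)|\lesssim T\varepsilon+T^{1/3}\sum_{k\in\Z^2_*}\frac{\rho_\theta(k)|\widehat\varphi(\varepsilon k)|}{|k|^{5/3}}+T^{1/2}\sum_MS_M(\theta).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that the sum over $k$ is finite. Then all the series below converge absolutely. Let $\varphi_\varepsilon(y)=\varepsilon^{-2}\varphi(y/\varepsilon)$. By convexity,
\begin{equation*}
\chi_{(t-\varepsilon)\B_\theta}*\varphi_\varepsilon\leqslant\chi_{t\B_\theta}\leqslant\chi_{(t+\varepsilon)\B_\theta}*\varphi_\varepsilon .
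\end{equation*}
Sum over $\Z^2$ and apply Poisson summation to the two outer functions. This gives
\begin{equation*}
|P_{\B_\theta}(t)|\lesssim T\varepsilon+\max_{\tau=t\pm\varepsilon}\tau^2\Big|\sum_{k\in\Z^2_*}\widehat\chi_{\B_\theta}(\tau k)\widehat\varphi(\varepsilon k)\Big|.
\end{equation*}
Now insert Lemma \ref{asymptotic}. Its error term produces the second term of the asserted bound. Because $\widehat\varphi$ is real and even, its two main terms produce complex conjugate sums, each $O(T^{1/2}\sum_MS_M(\theta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
We shall prove that
\begin{equation}\label{dyadic}
\int_0^{2\pi}\sup_{T\leqslant t<2T}|P_{\B_\theta}(t)|\,d\theta\lesssim T^{27/41}\qquad(T\geqslant1).
\end{equation}
The theorem follows on taking $T=2^j$, dividing by $j^bT^{27/41}$ and summing over $j\geqslant1$.

In \eqref{dyadic} we may suppose that $T$ is large. Choose
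\begin{equation*}
\delta=T^{-1/41},\qquad\varepsilon=\delta^{14},
\end{equation*}
and integrate the inequality of Lemma \ref{smoothing} in $\theta$. The first term is $T\varepsilon=T^{27/41}$. By \eqref{mean}, the second contributes $O(T^{1/3}\varepsilon^{-1/3})=O(T^{1/2})$. Since $T^{1/2}\delta^{-13/2}=T^{27/41}$, it remains to show that
\begin{equation}\label{last}
\sum_M\int_0^{2\pi}S_M(\theta)\,d\theta\lesssim\delta^{-13/2}.
\end{equation}

By \eqref{weight}, \eqref{mean} and $\rho_\theta^{1/2}\lesssim\rho_\theta$, each integral in \eqref{last} is $O(M^{1/2})$. This disposes of the terms with $M\leqslant\delta^{-13}$.

For $M>\delta^{-13}$ we apply Proposition \ref{expsum} to $\B_\theta$, with $\psi$ a multiple of $W$. Writing $x=\varepsilon M$, we have $\lambda\asymp\delta^{15}x^{-4}$ and $\delta^6M=\delta^{-8}x$. Hence
\begin{equation*}
\delta^{1/2}+\lambda^{1/30}+(\delta^6M)^{-1/8}\lambda^{-1/30}\lesssim\delta^{1/2}(x^{-2/15}+x^{1/120}).
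\end{equation*}
Using \eqref{weight}, \eqref{mean} and $M^{1/2}=\delta^{-7}x^{1/2}$, we find that
\begin{equation*}
\int_0^{2\pi}S_M(\theta)\,d\theta\lesssim\delta^{-13/2}\,\frac{x^{11/30}+x^{61/120}}{(1+x)^2}.
\end{equation*}
As $x$ runs through a geometric progression of ratio $2$, these fractions have a bounded sum. This proves \eqref{last}.
\end{proof}

\appendix

\section{Two Standard Lemmas}\label{standard}

The following are the first derivative test for integrals and van der Corput's fifth derivative test for sums. See Titchmarsh~\cite[Lemma 4.2 and Theorem 5.13]{titchmarsh}.

\begin{lemma}\label{first}
Let $f$ be real and differentiable on an interval $I$, with $f'$ monotonic and $|f'|\geqslant\mu>0$. Then $\int_Ie(f(x))\,dx=O(1/\mu)$, with an absolute constant.
\end{lemma}

\begin{lemma}\label{fifth}
Let $N\geqslant1$ and $\mu>0$. Let $I$ be an interval of length at most $N$, and let $f\in C^5(I)$ be real with $\mu/2\leqslant|f^{(5)}|\leqslant2\mu$. Then, with an absolute constant,
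\begin{equation*}
\sum_{n\in I\cap\Z}e(f(n))\lesssim N\mu^{1/30}+N^{7/8}\mu^{-1/30}.
\end{equation*}
\end{lemma}

\section{The Case of Positive Curvature}\label{positive}

The next proposition gives \eqref{guo} for $\omega=2$. It is weaker than the result of \cite{huxley}, and we include it only so that no case of \eqref{guo} depends on that work. As in \cite{muller,guo1}, we take three differences and then use a nonzero Hessian determinant.

\begin{proposition}
If the curvature of $\partial\B$ is positive, then $P_{\B_\theta}(t)\lesssim t^{19/29}\log^{1/2}t$ for $t\geqslant2$, uniformly in $\theta$.
\end{proposition}

\begin{proof}
We omit the subscript $\theta$; now $\rho\asymp1$. Apply Lemma \ref{smoothing} with $T$ large, $\delta=T^{-1/29}$ and $\varepsilon=\delta^{10}$. Its first two terms are $O(T^{19/29})$, so it suffices to show that
\begin{equation}\label{B-goal}
\sum_MS_M\lesssim\delta^{-9/2}\log^{1/2}T.
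\end{equation}

{\bf Step 1.} Put $x=\varepsilon M$. The trivial bound $S_M\lesssim M^{1/2}(1+x)^{-2}$ handles the terms with $x<\delta$ or $x>1/\delta$. Let $\delta\leqslant x\leqslant1/\delta$, $T/2\leqslant\tau\leqslant3T$ and $\lambda=\tau M^{-4}$. With a small constant $c>0$, set
\begin{equation*}
Y=c\lambda^{-1/11}\asymp\delta^{-1}x^{4/11}.
\end{equation*}
Then $Y\gtrsim\delta^{-7/11}$ is large, and $Y^8/M\lesssim\delta^{1/11}$ is small. Cut $\A_M$ into squares $Q$ of side $N=M/\lceil MY^{-4}\rceil$. Thus $Y^4/2\leqslant N\leqslant Y^4$ and $N^2\leqslant M$. We shall prove that
\begin{equation}\label{B-square}
N^{-2}\sum_{k\in Q}e(\tau H(k))\lesssim Y^{-1/2}\log^{1/2}Y.
\end{equation}
By \eqref{weight} and \eqref{drho}, the oscillation of $W\rho^{1/2}$ on $Q$ is $O(NM^{-5/2}(1+x)^{-2})$. As $N/M\leqslant Y^{-1/2}$, \eqref{B-square} implies
\begin{equation*}
S_M\lesssim\frac{M^{1/2}Y^{-1/2}}{(1+x)^2}\log^{1/2}T\asymp\delta^{-9/2}\frac{x^{7/22}}{(1+x)^2}\log^{1/2}T,
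\end{equation*}
and \eqref{B-goal} follows.

{\bf Step 2.} Fix $\xi\in Q$, and let $u=\xi/|\xi|$, $\gamma=-6|\xi|^{-4}\rho(\xi)$ and $\Gamma(v)=\partial_v^3\nabla^2H(\xi)$. By \eqref{radial}, the derivative $\partial_u^{5-j}\partial_{u^\perp}^jH(\xi)$ equals $0$, $0$, $\gamma$ for $j=0,1,2$ respectively. In the basis $u,u^\perp$ we therefore have, as $y\to0$,
\begin{equation*}
\Gamma(u+yu^\perp)=\gamma\begin{pmatrix}3y^2+O(y^3)&3y+O(y^2)\\3y+O(y^2)&1+O(y)\end{pmatrix}.
\end{equation*}
So in this basis the binary sextic $\det\Gamma(v)$ has a coefficient equal to $-6\gamma^2$. By equivalence of norms, as in Lemma \ref{direction}, one of the vectors $v=(1,0),\ldots,(1,6)$ satisfies $|\det\Gamma(v)|\gtrsim M^{-8}$. Fix this $v$.

{\bf Step 3.} Let $z:\Z^2\to\mathbb{C}$ be supported in $Q$ with $|z|\leqslant1$, and let $1\leqslant Z\leqslant2N$. Averaging over the shifts $hv$, $1\leqslant h\leqslant Z$, and applying the Cauchy--Schwarz inequality, we get the Weyl--van der Corput inequality
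\begin{equation*}
\Big|N^{-2}\sum_kz(k)\Big|^2\lesssim\frac1Z+\frac1Z\sum_{1\leqslant h\leqslant Z}\Big|N^{-2}\sum_kz(k+hv)\overline{z(k)}\Big|.
\end{equation*}
Use it with $Z=Y,Y^2,Y^4$ in turn, with the Cauchy--Schwarz inequality between the steps. The result is
\begin{equation}\label{B-weyl}
\Big|N^{-2}\sum_{k\in Q}e(\tau H(k))\Big|^8\lesssim Y^{-4}+Y^{-7}N^{-2}\sum_h\Big|\sum_{k\in Q_h}e(f_h(k))\Big|.
\end{equation}
Here $h$ runs over the triples of positive integers with $h_1\leqslant Y$, $h_2\leqslant Y^2$, $h_3\leqslant Y^4$, the set $Q_h$ is the rectangle $Q\cap(Q-(h_1+h_2+h_3)v)$, and
\begin{equation*}
f_h(\eta)=\tau h_1h_2h_3\int_{[0,1]^3}\partial_v^3H(\eta+\langle s,h\rangle v)\,ds.
\end{equation*}

{\bf Step 4.} Fix $h$ with $Q_h\neq\emptyset$, and put $\mu=\lambda h_1h_2h_3$. Then $\mu\leqslant\lambda Y^7\leqslant c^{11}/N$. Let $q$ be the quadratic Taylor polynomial of $f_h$ at a point of $Q_h$. By \eqref{upper}, its Hessian is $\mu A$ with $A=M^4\Gamma(v)+O(N/M)$. Hence $\|A\|$ and $\|A^{-1}\|$ are $O(1)$ by Step 2.

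Also $\|D^3f_h\|\lesssim\mu/M\leqslant N^{-3}$ on $Q_h$, so $\|D^j(f_h-q)\|\lesssim N^{-j}$ there for $j\leqslant2$. By partial summation in both variables,
\begin{equation*}
\sum_{k\in Q_h}e(f_h(k))\lesssim\max_{Q'}\Big|\sum_{k\in Q'}e(q(k))\Big|,
\end{equation*}
where $Q'$ runs over the rectangles in $Q_h$ with sides parallel to the axes.

If $c$ is small, then $|\mu Am|\leqslant1/2$ for all $m\in\Z^2\cap[-N,N]^2$. Squaring, summing geometric series and using $N\leqslant1/\mu$, we get
\begin{equation*}
\begin{split}
\Big|\sum_{k\in Q'}e(q(k))\Big|^2&\leqslant\sum_{m\in\Z^2\cap[-N,N]^2}\Big|\sum_{k\in Q'\cap(Q'-m)}e(\mu\langle Am,k\rangle)\Big|\\
&\lesssim\sum_{m\in\Z^2\cap[-N,N]^2}\ \prod_{i=1}^2\frac{1}{\mu(1+|(Am)_i|)}\lesssim\mu^{-2}\log^2N.
\end{split}
\end{equation*}
The last step holds because the points $Am$ are $O(N)$ in size and each unit square contains $O(1)$ of them.

The inner sum in \eqref{B-weyl} is thus $O((\lambda h_1h_2h_3)^{-1}\log N)$. So the right side of \eqref{B-weyl} is
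\begin{equation*}
\lesssim Y^{-4}+Y^{-7}N^{-2}\lambda^{-1}\log^4Y\lesssim Y^{-4}\log^4Y,
\end{equation*}
which proves \eqref{B-square}.
\end{proof}

\end{document}
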